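\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\im}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Star-shaped periodic solutions of Hara's delay system:\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the existence of star-shaped periodic solutions of Hara's
delay differential equation $\dot z(t)=-\alpha(1-|z(t)|^2)e^{\im\theta}z(t-1)$. Motonaga and
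Takayasu recently obtained such solutions for seven parameter pairs by a computer-assisted proof.
We write the solutions down explicitly, as the motion of a point along a rotating ellipse, and we
choose the semi-axes by the intermediate value theorem. The fundamental period and the winding
number are read off from the formula, and no computer is needed. The proof applies to every
$\theta\in(0,\pi/2)$ that is a rational multiple of $\pi$ and to every
$\alpha>\pi^2/(2\pi-4\theta)$. This range contains the seven pairs.
\end{abstract}
{\raggedright\noindent\textbf{Keywords:} delay differential equations, star-shaped periodic
solutions, Kaplan--Yorke method, Ablowitz--Ladik equation, explicit solutions\par}

\section{Introduction}

A periodic solution of a delay differential equation (DDE) is a closed orbit in an
infinite-dimensional phase space. Its existence is usually obtained from a fixed point theorem,
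from bifurcation theory or from rigorous numerics. Sometimes, however, a symmetry ties the period
to the delay, and the question becomes one about ordinary differential equations (ODEs).

We show that this happens for the planar system which, in the complex coordinate $z=x+\im y$, reads
\begin{equation}\label{eq:DDE}
\dot z(t)=-\alpha\bigl(1-|z(t)|^2\bigr)e^{\im\theta}z(t-1),
\qquad \alpha>0,\quad |\theta|<\frac{\pi}{2}.
\end{equation}
Hara and Sugie~\cite{HS} proved that its linearization at zero is asymptotically stable exactly
when $\alpha<\pi/2-|\theta|$. For larger $\alpha$, Hara~\cite{H} found a circular periodic orbit.
For still larger $\alpha$ he observed numerically orbits that trace stars and polygons, and he made
a conjecture which Sakata and Hara~\cite{SH} record in the following form.

\begin{conjecture}[Hara]\label{conj:hara}
There is $\alpha_0>\pi/2-|\theta|$ such that the following hold for $\alpha>\alpha_0$.
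\begin{enumerate}[label=\textup{(\roman*)}]
\item For rational $\theta/\pi$, equation \eqref{eq:DDE} has a star-shaped periodic solution.
\item For irrational $\theta/\pi$, each orbit is dense in an annulus centered at the origin.
\end{enumerate}
\end{conjecture}

A fuller version, quoted in \cite[Conjecture~1.3]{MT}, concerns solutions with $0<|z(0)|<1$. It
includes assertions on stability and attraction, and it gives the radii of the annulus as
$\sin\theta$ and~$1$.

Sakata and Hara~\cite{SH} studied an analogue of \eqref{eq:DDE} with piecewise constant argument,
and Takayasu~\cite{T} studied \eqref{eq:DDE} numerically. The first existence proof for
\eqref{eq:DDE} itself, and the only one known to us, is due to Motonaga and Takayasu~\cite{MT}.
We use their definition.

\begin{definition}[Star-shaped periodic solution \cite{MT}]\label{def:star}
For coprime integers $0<m<p$, a \emph{star-shaped periodic solution of type $(p,m)$} is a solution
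$z\colon\R\to\C$ of \eqref{eq:DDE} that has nonconstant modulus and satisfies
$z(t+2)=e^{-2\pi\im m/p}z(t)$ for all $t\in\R$.
\end{definition}

Motonaga and Takayasu observed that the solutions become $2$-periodic in a rotating frame, and they
identified its frequency as $\theta-\pi/2$. They then solved the equation for the Fourier
coefficients at seven parameter pairs, using a numerical approximation, a Newton--Kantorovich
argument in a sequence space, and interval arithmetic.

Our purpose is to prove their theorem by a short calculation with trigonometric functions. The
calculation does not depend on the particular parameter values, so it gives more. For
$0<\theta<\pi/2$, put
\begin{equation}\label{eq:mu}
\mu=\theta-\frac{\pi}{2},\qquad \alpha_*(\theta)=\frac{\pi^2}{2\pi-4\theta}.
\end{equation}

\begin{theorem}[Existence of star-shaped periodic solutions]\label{thm:main}
Let $\theta=\pi/n$ with a rational number $n>2$, and write $(n-2)/(2n)=m/p$ in lowest terms. If
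$\alpha>\alpha_*(\theta)$, then \eqref{eq:DDE} has a star-shaped periodic solution $z$ of type
$(p,m)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $z(t)=w(t)e^{\im\mu t}$ with a $2$-periodic function $w$ and $\mu=\theta-\pi/2=-m\pi/p$.
\item The fundamental period of $z$ is $2p$.
\item $z$ never vanishes, and its winding number about the origin over $[0,2p]$ is $-m$.
\end{enumerate}
In particular, this holds for
\[
(n,\alpha)=(3,6),\ (4,4),\ (5,4),\ (6,13/5),\ (7,5/2),\ (10,5/2),\ (35,5/2),
\]
where the types are, in the same order,
\[
(p,m)=(6,1),\ (4,1),\ (10,3),\ (3,1),\ (14,5),\ (5,2),\ (70,33).
\]
\end{theorem}

The statement for the seven pairs is \cite[Theorem~1.5]{MT}. The general statement proves
Conjecture~\ref{conj:hara}(i), in the sense of Definition~\ref{def:star}, for $\theta>0$. The case
$\theta<0$ follows by complex conjugation. The proof uses only calculus and the uniqueness theorem
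for ODEs.

The idea of treating the delayed state as a second unknown of an ODE goes back to Kaplan and
Yorke~\cite{KY}. The closest application is that of Nakata~\cite{N}. He found a $2$-periodic
solution of a logistic equation with distributed delay by solving an integrable ODE explicitly and
then fitting two constants, and our proof follows the same plan. The ODE that arises here is the
defocusing Ablowitz--Ladik lattice~\cite{AL} on a ring of two sites. Elliptic solutions of this
lattice are known; see Barashenkov and Smuts~\cite{BS} for waves whose modulus and phase are of the
kind used below. We therefore claim no novelty for the solvability of the ODE. What we add is its
connection with \eqref{eq:DDE}, together with a form of the solution in which the constants are
easy to fit. The value of $\mu$ is taken from \cite{MT}, but the proof does not rely on any result
of these papers.

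The paper has three further sections. Section~\ref{sec:ode} reduces \eqref{eq:DDE} to a boundary
value problem for an ODE. Section~\ref{sec:ellipse} gives a two-parameter family of solutions and
determines their periods and winding numbers. Section~\ref{sec:proof} fits the two parameters to
$\alpha$ and $\theta$ and proves Theorem~\ref{thm:main}. We write $c^\ast$ for the complex
conjugate of $c$.

\section{Reduction of the DDE to a system of ODEs}\label{sec:ode}

Consider the following system on $\C^2$:
\begin{equation}\label{eq:ODE}
\dot z=-\im\alpha\bigl(1-|z|^2\bigr)v,\qquad
\dot v=-\im\alpha\bigl(1-|v|^2\bigr)z .
\end{equation}
It is invariant under exchanging $z$ and $v$ and under rotating both by the same angle. These two
symmetries produce the delay.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $\mu=\theta-\pi/2$, and let $(z,v)$ be a solution of \eqref{eq:ODE} on $\R$ such that
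\begin{equation}\label{eq:BC}
z(1)=e^{\im\mu}v(0),\qquad v(1)=e^{\im\mu}z(0).
\end{equation}
Then $z$ solves \eqref{eq:DDE}, and
\begin{equation}\label{eq:rel}
z(t+2)=e^{2\im\mu}z(t)\qquad(t\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Both $\bigl(z(t+1),v(t+1)\bigr)$ and $\bigl(e^{\im\mu}v(t),e^{\im\mu}z(t)\bigr)$ solve
\eqref{eq:ODE}. They agree at $t=0$ by \eqref{eq:BC}, and hence for all $t$ by uniqueness. This
gives \eqref{eq:rel} and $v(t)=e^{\im\mu}z(t-1)$. Since $\im e^{\im\mu}=e^{\im\theta}$, the first
equation of \eqref{eq:ODE} is then \eqref{eq:DDE}.
\end{proof}

\section{Explicit representation of the solutions}\label{sec:ellipse}

We first solve the problem \eqref{eq:ODE}--\eqref{eq:BC} and then read off the geometry of the
solution.

\subsection{Motion along a rotating ellipse}

For $a,b\in[0,1]$, put $A=\sqrt{1-a^2}$, $B=\sqrt{1-b^2}$ and
\begin{equation}\label{eq:F}
F(s)=\sqrt{A^2\cos^2s+B^2\sin^2s}=\sqrt{1-a^2\cos^2s-b^2\sin^2s}.
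\end{equation}
The numbers $a$ and $b$ will be the semi-axes of the ellipse.

\begin{proposition}[Explicit solutions]\label{prop:explicit}
Let $0<a<b<1$, and suppose that
\begin{equation}\label{eq:match}
\alpha=\int_0^{\pi/2}\frac{ds}{F(s)},\qquad
\theta=\int_0^{\pi/2}\frac{ab\,ds}{1+F(s)}.
\end{equation}
Define $\varphi(t)$, $\gamma(t)$ and $z(t)$ for $t\in\R$ by
\begin{equation}\label{eq:z}
\alpha t=\int_0^{\varphi}\frac{ds}{F(s)},\qquad
\gamma=\int_0^{\varphi}\frac{ab\,ds}{1+F(s)},\qquad
z=(a\cos\varphi-\im b\sin\varphi)\,e^{\im\gamma}.
\end{equation}
Then $z$ satisfies \eqref{eq:DDE} and \eqref{eq:rel}.
\end{proposition}

\begin{proof}
Since $0<B\le F\le A$, the function $\varphi$ is a smooth increasing bijection of $\R$, with
$\dot\varphi=\alpha F(\varphi)$. Write a prime for $d/ds$. From
$FF'=(B^2-A^2)\sin s\cos s$ we obtain
\[
(FF')^2=(A^2-F^2)(F^2-B^2),\qquad (FF')'=A^2+B^2-2F^2 .
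\]
With $G=AB/F$, these two identities give
\begin{equation}\label{eq:Fid}
(F')^2=A^2+B^2-F^2-G^2,\qquad FF''=G^2-F^2 .
\end{equation}

From now on $F$, $F'$, $F''$ and $G$ are evaluated at $\varphi(t)$. We have $|z|^2=1-F^2>0$, so we
may define $v$ by
\begin{equation}\label{eq:v}
z^\ast v=ab-\im F'.
\end{equation}
We check that $(z,v)$ satisfies the hypotheses of Lemma~\ref{lem:reduction}. Differentiating
\eqref{eq:z} gives
\begin{align*}
z^\ast\dot z
&=\dot\varphi\Bigl((b^2-a^2)\sin\varphi\cos\varphi-\im ab+\im(1-F^2)\frac{ab}{1+F}\Bigr)\\
&=\alpha F\,(-FF'-\im abF)=-\im\alpha F^2z^\ast v .
\end{align*}
Thus $\dot z=-\im\alpha F^2v$, which is the first equation of \eqref{eq:ODE}. Next, by
\eqref{eq:v}, \eqref{eq:Fid} and $AB=FG$,
\[
|z|^2|v|^2=(1-A^2)(1-B^2)+A^2+B^2-F^2-G^2=(1-F^2)(1-G^2),
\]
so $|v|^2=1-G^2$. Differentiating \eqref{eq:v} and using \eqref{eq:Fid} again, we find
\[
z^\ast\dot v=-\im\alpha FF''-\dot z^\ast v
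=-\im\alpha\bigl(G^2-F^2+F^2(1-G^2)\bigr)=-\im\alpha G^2|z|^2 .
\]
Thus $\dot v=-\im\alpha G^2z$, which is the second equation of \eqref{eq:ODE}.

Finally, \eqref{eq:match} says that $\varphi(1)=\pi/2$ and $\gamma(1)=\theta$. Hence $z(0)=a$ and
$z(1)=-\im be^{\im\theta}=be^{\im\mu}$. Since $F'(0)=F'(\pi/2)=0$, equation \eqref{eq:v} gives
$v(0)=b$ and $v(1)=ae^{\im\mu}$. This proves \eqref{eq:BC}, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\begin{remark}[Origin of the formula]
The system \eqref{eq:ODE} has the first integrals $\operatorname{Re}(z^\ast v)$ and
$(1-|z|^2)(1-|v|^2)$, whose values here are $ab$ and $A^2B^2$. The quantities $1-|z|^2$ and
$\operatorname{Im}(z^\ast v)/\alpha$ then satisfy the planar system that Nakata solves in
\cite[Section~3]{N}, and $\arg z$ follows by a quadrature. In Jacobi's notation,
$\cos\varphi=\operatorname{cn}(\alpha At,k)$ and $\sin\varphi=\operatorname{sn}(\alpha At,k)$ with
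$k^2=1-B^2/A^2$. The integral for $\arg z$ becomes singular as $a\to0$. Factoring out the ellipse
leaves the regular integral $\gamma$, and for this reason Section~\ref{sec:proof} needs no
estimates.
\end{remark}

\subsection{Fundamental period and winding number}

\begin{proposition}[Geometry of the orbit]\label{prop:geometry}
In Proposition~\ref{prop:explicit}, suppose that $\mu=-m\pi/p$ with coprime integers $0<m<p$. Then
$z$ is a star-shaped periodic solution of type $(p,m)$ and has the properties
\textup{(a)--(c)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Since $F$ is even and $\pi$-periodic, $\varphi(2j)=j\pi$ and $\gamma(2j)=2j\theta$ for $j\in\Z$.
Moreover,
\begin{equation}\label{eq:modulus}
|z|^2=a^2+(b^2-a^2)\sin^2\varphi .
\end{equation}
So $|z(t)|\ge a>0$, with equality exactly for $t\in2\Z$. In particular, $|z|$ is nonconstant. By
\eqref{eq:rel}, $z$ is of type $(p,m)$ and $w(t)=z(t)e^{-\im\mu t}$ is $2$-periodic. This
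proves~(a).

A period $P$ of $z$ satisfies $|z(P)|=|z(0)|=a$, so $P=2j$ for an integer $j$. By \eqref{eq:rel},
$2j$ is a period if and only if $e^{-2\pi\im jm/p}=1$, that is, if and only if $p$ divides $j$.
This proves~(b).

As $t$ runs over $[0,2p]$, the angle $\varphi$ increases from $0$ to $p\pi$, so the point
$a\cos\varphi-\im b\sin\varphi$ makes $p$ clockwise half-turns about the origin. Meanwhile $\gamma$
increases by $2p\theta$. The argument of $z$ therefore changes by
$-p\pi+2p\theta=2p\mu=-2\pi m$, which proves~(c).
\end{proof}

\section{Existence proof}\label{sec:proof}

It remains to solve \eqref{eq:match} for $a$ and $b$. The first equation is solved by scaling, and
the second by the intermediate value theorem.

\subsection{The choice of the semi-axes}

\begin{lemma}[Matching]\label{lem:matching}
If $0<\theta<\pi/2$ and $\alpha>\alpha_*(\theta)$, then \eqref{eq:match} has a solution with
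$0<a<b<1$.
\end{lemma}

\begin{proof}
The function
\[
J(\kappa)=\int_0^{\pi/2}\frac{ds}{\sqrt{\cos^2s+\kappa^2\sin^2s}}\qquad(0<\kappa\le1)
\]
is continuous and strictly decreasing, with $J(1)=\pi/2$. By monotone convergence, it tends to
$\int_0^{\pi/2}ds/\cos s=\infty$ as $\kappa\to0$. Since $\alpha>\alpha_*(\theta)>\pi/2$, there is
$\kappa_0\in(0,1)$ with $J(\kappa_0)=\alpha$. For $\kappa\in[\kappa_0,1]$, define $a$ and $b$
through
\[
A=J(\kappa)/\alpha\in(0,1],\qquad B=\kappa A .
\]
Then the first integral in \eqref{eq:match} equals $J(\kappa)/A=\alpha$.

The second integral depends continuously on $\kappa\in[\kappa_0,1]$. At $\kappa=\kappa_0$ we have
$a=0$, so it vanishes. At $\kappa=1$ we have $F\equiv A=\pi/(2\alpha)$ and $ab=1-A^2$, so it equals
\[
\frac{\pi}{2}(1-A)=\frac{\pi}{2}-\frac{\pi^2}{4\alpha}>\theta ,
\]
where the inequality is the assumption $\alpha>\alpha_*(\theta)$. Hence the integral equals
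$\theta$ for some $\kappa\in(\kappa_0,1)$. For this $\kappa$ we have $0<B<A<1$, that is,
$0<a<b<1$.
\end{proof}

\subsection{The seven pairs and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n>2$, we have $0<\theta<\pi/2$, $0<m<p$ and $\mu=\pi/n-\pi/2=-m\pi/p$. Choose $a$ and $b$ by
Lemma~\ref{lem:matching}. By Propositions~\ref{prop:explicit} and~\ref{prop:geometry}, the function
$z$ in \eqref{eq:z} has all the required properties.

For the last assertion, note that $\alpha_*(\theta)=\pi p/(4m)$, so the hypothesis reads
$4\alpha m/p>\pi$. The seven pairs give
\[
\begin{array}{c|ccccccc}
n & 3 & 4 & 5 & 6 & 7 & 10 & 35\\ \hline
\alpha & 6 & 4 & 4 & 13/5 & 5/2 & 5/2 & 5/2\\
m/p & 1/6 & 1/4 & 3/10 & 1/3 & 5/14 & 2/5 & 33/70\\
4\alpha m/p & 4 & 4 & 24/5 & 52/15 & 25/7 & 4 & 33/7
\end{array}
\]
and the smallest entry of the last row is $52/15>10/3>\pi$.
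\end{proof}

\subsection{The annulus in Hara's conjecture}

Motonaga and Takayasu~\cite{MT} describe the closure of the orbit for irrational $\theta/\pi$,
assuming that a solution exists. They leave open its existence and its relation to the radii
$\sin\theta$ and $1$. The following by-product, which is not needed for Theorem~\ref{thm:main},
addresses both points.

\begin{corollary}[Orbit closure]\label{cor:annulus}
Let $0<\theta<\pi/2$ and $\alpha>\alpha_*(\theta)$, and let $0<a<b<1$ be any solution of
\eqref{eq:match}. If $\theta/\pi$ is irrational, then the orbit of the solution \eqref{eq:z} is a
dense subset of the annulus $\{\zeta\in\C:a\le|\zeta|\le b\}$. For every fixed $\theta$, we have
$(a,b)\to(\sin\theta,1)$ as $\alpha\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{eq:modulus}, the range of $|z|$ is $[a,b]$. If $\mu/\pi$ is irrational, then by
\eqref{eq:rel} the points $z(t+2j)$, $j\in\Z$, are dense in the circle of radius $|z(t)|$. This
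proves the first claim.

Since $F\ge B$, we have $\alpha\le\pi/(2B)$, so $b\to1$ as $\alpha\to\infty$. Let $\sin\beta$, with
$0\le\beta\le\pi/2$, be a limit point of $a$. The second integral in \eqref{eq:match} is continuous
in $(a,b)\in[0,1]^2$, and therefore
\[
\theta=\int_0^{\pi/2}\frac{\sin\beta\,ds}{1+\cos\beta\cos s}
=\Bigl[2\arctan\Bigl(\tan\frac{\beta}{2}\tan\frac{s}{2}\Bigr)\Bigr]_{s=0}^{s=\pi/2}=\beta .
\]
Hence $a\to\sin\theta$.
\end{proof}

\section*{Concluding remarks}

The theorem of Motonaga and Takayasu follows from three elementary facts: a symmetry of the ODE
\eqref{eq:ODE} produces the delay, the rotating ellipse \eqref{eq:z} solves this ODE, and its
semi-axes can be fitted to any $\theta\in(0,\pi/2)$ and $\alpha>\alpha_*(\theta)$. The rationality
of $\theta/\pi$ plays no part in the construction. It only decides whether the orbit closes.

Since $b<1$, the radii $\sin\theta$ and $1$ in Hara's conjecture do not describe these orbits
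exactly at any finite $\alpha$. By Corollary~\ref{cor:annulus}, they are the limiting radii as
$\alpha\to\infty$.

Like \cite[Theorem~1.5]{MT}, Theorem~\ref{thm:main} is an existence statement. We have not proved
uniqueness, and we have not shown that our solutions coincide with those enclosed numerically in
\cite{MT}. Their stability, their domain of attraction, and the question whether
$\alpha_*(\theta)$ is the value at which the circular orbit loses stability are not treated here.

\end{document}
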